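\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{rep}[1]{\renewcommand{\repname}{#1}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{pnum}{\begin{enumerate}[topsep=2pt,itemsep=0pt,label={\normalfont(\roman*)}]}{\end{enumerate}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
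\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tD}{\widetilde{\mathcal{D}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\act}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PB}{\mathrm{PBr}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\ptr}{ptr}

\title{The Derived Full Center\\ and the Deligne Conjecture for Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Schweigert and Woike used the canonical end of a finite tensor category to put an $E_2$-structure on its Hochschild cochains, and showed that this structure induces the usual Gerstenhaber algebra in cohomology. We prove that their $E_2$-algebra is equivalent to Deligne's, in the model of McClure and Smith. We also prove that their framed refinement for unimodular pivotal categories is equivalent to the solution of the cyclic Deligne Conjecture attached to the modified trace. Both statements follow from a comparison that requires neither finiteness, nor exactness, nor unimodularity. For any abelian module category over any tensor category, we construct a homotopy braided commutative algebra in the Drinfeld center of the ind-completion. Its invariants map to the Hochschild cochains by a strict quasi-isomorphism of $E_2$-algebras, and of framed $E_2$-algebras in the presence of a non-degenerate module trace.
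\end{abstract}

\tableofcontents

\section{Introduction and summary}

The Hochschild cochain complex $\CH(\cP)$ of a linear category $\cP$ is an $E_2$-algebra. This is Deligne's Conjecture. In the solution of McClure and Smith \cite{MS}, see also \cite{BB}, one observes that the cochains form an operad with multiplication, and that the totalization of every such operad is an $E_2$-algebra. If $\cP$ has a non-degenerate trace, the operad is cyclic and the totalization is a framed $E_2$-algebra \cite{Kau,Sal,BB}. We refer to these as \emph{Deligne's} $E_2$-structure and framed $E_2$-structure.

For a finite tensor category $\cC$, Schweigert and Woike \cite{SW} gave a construction of a very different nature. To a braided commutative algebra $\sT$ in the Drinfeld center $Z(\cC)$, with injective resolution $\sT^\bullet$, they attach an $E_2$-structure on the \emph{homotopy invariants} $\cC(I,\sT^\bullet)$. For the canonical end $\sA=\int_{X}X\otimes X^\vee$, the homotopy invariants are equivalent to $\CH(\Proj\cC)$ as a complex. The main result of \cite{SW}, the Comparison Theorem \cite[Theorems~5.1 and~5.11]{SW}, says that this equivalence respects the Gerstenhaber structures in cohomology, and that the same holds for exact module categories. If $\cC$ is unimodular and pivotal, $\cC(I,\sA^\bullet)$ is even a framed $E_2$-algebra \cite[Corollary~7.4]{SW}.

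A Gerstenhaber algebra is only a shadow of an $E_2$-algebra. It forgets Massey products, power operations, and the higher brackets that govern deformations. Moreover, the framed structure is not compared in \cite{SW} with the one coming from a trace. This leaves the following question:
\begin{itemize}
\item[(Q)] \textsl{Are the (framed) $E_2$-algebras built from the canonical end equivalent to Deligne's? Does such a description survive without the hypotheses of finiteness, exactness and unimodularity?}
\end{itemize}
We answer both parts affirmatively.

Let $\cC$ be any tensor category and $\hC$ its ind-completion. We call a small additive linear $\cC$-module category $\cP$ \emph{split} if $X\mapsto\cP(X\act P,P')$ is exact for all $P,P'\in\cP$. For any abelian module category $\cM$, the projective objects of $\cM$ form a split module category, and so do the injective objects of the ind-completion of $\cM$. The Hochschild complex of the latter is by definition the Hochschild complex of the abelian category $\cM$ \cite{LV1}. Hence the following theorem covers all abelian module categories.

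\begin{rep}{Theorem~\ref{thmmain}}[Comparison Theorem]
Let $\cP$ be a split module category over a tensor category $\cC$. There is a cochain complex $\sA_\cP^\bullet$ in $Z(\hC)$, degree-wise injective both in $Z(\hC)$ and in $\hC$, with an action of an acyclic braided operad, such that the following holds:
\begin{pnum}
\item The algebra $H^0(\sA_\cP^\bullet)$ is the canonical end $\sA_\cP=\int_{P\in\cP}[P,P]$.
\item There is a quasi-isomorphism $\Phi:\hC(I,\sA_\cP^\bullet)\to\CH(\cP)$ of $E_2$-algebras, where the target carries Deligne's structure.
\item If $\cC$ is pivotal and $\cP$ has a non-degenerate module trace, the action extends to an acyclic framed braided operad, and $\Phi$ is a quasi-isomorphism of framed $E_2$-algebras.
\end{pnum}
\end{rep}

We call $\sA_\cP^\bullet$ the \emph{derived full center}. In general it has higher cohomology and cannot be replaced by $\sA_\cP$ (Remark~\ref{remderived}). In the situation of \cite{SW}, and somewhat beyond it, it is a resolution of $\sA_\cP$. This gives:

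\begin{rep}{Theorem~\ref{thmexact}}
Let $\cM$ be an exact module category over a tensor category $\cC$ with enough projective objects, for instance a finite tensor category acting on itself. The Schweigert--Woike $E_2$-algebra of $\sA_\cM$ is equivalent to $\CH(\Proj\cM)$ with Deligne's $E_2$-structure. If $\cC$ is pivotal and $\Proj\cM$ has a non-degenerate module trace, then $\sA_\cM$ has trivial twist, and the equivalence is one of framed $E_2$-algebras.
\end{rep}

In the finite case, the trace is no extra hypothesis: It exists as soon as $\sA_\cM$ has trivial twist, that is, as soon as the framed construction applies (Proposition~\ref{propconverse}). For the regular module category we obtain:

\begin{rep}{Corollary~\ref{cormod}}
For a unimodular pivotal finite tensor category $\cC$, the framed $E_2$-algebra $\cC(I,\sA^\bullet)$ of \cite[Corollary~7.4]{SW} is equivalent to $\CH(\Proj\cC)$ with Deligne's framed $E_2$-structure for the right modified trace.
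\end{rep}

\subparagraph{The idea of the proof.}
The resolution of $\sA$ that computes Hochschild cochains in \cite{SW} does not lie in the Drinfeld center, so that homotopies have to be compared by hand. We use instead the Hochschild cochains of the \emph{internal} homs of $\cP$, co-induced to the center. They form an operad with multiplication in $Z(\hC)$, and its invariants map to the ordinary Hochschild operad by a map of operads. The homological core of the article is the proof that this map is a quasi-isomorphism.

\subparagraph{Relation to earlier work.}
The underived full center is due to Davydov \cite{Dav}. For exact module categories over finite tensor categories, Shimizu \cite{Shi} expressed Hochschild cohomology through it. Negron \cite{Neg} identified the Hochschild cohomology ring of a smash product with the (derived) invariants of a braided Hochschild cohomology ring, which is a Hopf-algebraic precursor of Theorem~\ref{thmmain}. Lowen and Van den Bergh \cite{LV2} and Fiorenza and Kowalzig \cite{FK} construct $B_\infty$-algebras and operads with multiplication that compute Ext groups in monoidal categories. Batanin and Markl \cite{BM1,BM2} introduced homotopy centers of monoids enriched over duoidal categories, which include braided ones, and proved that a contractible $2$-operad acts on them. The derived full center is a homotopy center of this kind, and the unframed half of Proposition~\ref{propcover} should be seen as a variant of their theorem for braided operads. Rotations whose full turn is the twist also occur in the categorified traces of \cite{HPT}. Shimizu and Yadav \cite[Proposition~4.10]{SY} characterize when $\sA_\cM$ is symmetric Frobenius, a question close to Proposition~\ref{propconverse}. We do not discuss the relation between the McClure--Smith model and the $\infty$-categorical approach to the conjecture taken in \cite{BR}.

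\subparagraph{Conventions.}
\begin{enumerate}[topsep=2pt,itemsep=0pt,label={(\arabic*)}]
\item The ground field $k$ is algebraically closed, of any characteristic. We enlarge the universe when necessary, so that $\cC$ and $\cP$ are small.
\item Tensor categories are meant in the sense of \cite[Definition~4.1.1]{EGNO}: They are locally finite, abelian and rigid, with simple unit $I$. Actions on abelian categories are bilinear and exact in both variables. The left dual $X^\vee$ has evaluation $d_X:X^\vee\otimes X\to I$.
\item We suppress associators and the forgetful functor of the center. Composition of morphisms is written as juxtaposition.
\end{enumerate}

\section{A reminder on centers, traces and homotopy invariants}

\subparagraph{The center.}
The ind-completion $\hC$ is the category of left exact linear functors from $\cC^{\mathrm{op}}$ to vector spaces. Its injective objects are the exact functors. Its monoidal product is exact and cocontinuous in each variable. We write $\cZ=Z(\hC)$, and $c_{Z,X}:Z\otimes X\to X\otimes Z$ for the half braiding of $Z\in\cZ$.

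A half braiding is determined by its components at objects $X\in\cC$, and tensoring with such objects preserves limits. Therefore, as in \cite{DS}, $\cZ$ is the category of coalgebras over the comonad $Y\mapsto\int_{X\in\cC}X\otimes Y\otimes X^\vee$ on $\hC$. In other words, the forgetful functor has a right adjoint $R$, with counit $\varepsilon$, and
\begin{equation}\label{eqR}
\hC(V,RY)\cong\Nat_{X\in\cC}(V\otimes X,X\otimes Y),\qquad v\mapsto(X\otimes\varepsilon)\,c_{RY,X}\,(v\otimes X).
\end{equation}
If $\cC$ is finite, $R$ sends $\cC$ to $Z(\cC)$.

We denote the functor of invariants by $\Gamma=\hC(I,-)$. It preserves filtered colimits. By naturality of half braidings,
\begin{equation}\label{eqslide}
c_{Z,X}(Z\otimes x)=x\otimes Z\qquad\text{for } x\in\Gamma X .
\end{equation}
In particular, $\Gamma$ is a braided lax monoidal functor from $\cZ$ to vector spaces.

\subparagraph{Module categories.}
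Let $\cP$ be a split module category. The internal hom $[P,P']\in\hC$ is the functor $X\mapsto\cP(X\act P,P')$. It is exact, hence an injective object. We write $\mu:[P',P'']\otimes[P,P']\to[P,P'']$ for the composition, and also for its iterates. Rigidity gives
\begin{equation}\label{eqkleisli}
\cP(X\act P,Y\act P')\cong\hC(X,Y\otimes[P,P'])\qquad\text{for }X,Y\in\cC .
\end{equation}
Under this identification $V\act-$ becomes $V\otimes-$, and the composite of $f$ followed by $g$ becomes $(\id\otimes\mu)(g\otimes\id)f$.

The canonical end $\sA_\cP=\int_P[P,P]$ represents $V\mapsto\Nat(V\act-,\id_\cP)$. It is a braided commutative algebra in $\cZ$; see \cite{Dav,Shi} or Lemma~\ref{lemH0} below. Its product is characterized by the fact that the projections $\pi_P:\sA_\cP\to[P,P]$ are algebra maps. Its half braiding is characterized as follows: If $v:V\to\sA_\cP$ corresponds to the natural transformation $\eta$, then
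\begin{equation}\label{eqhalf}
(X\otimes\pi_P)\,c_{\sA_\cP,X}\,(v\otimes X)\quad\text{corresponds under \eqref{eqkleisli} to}\quad\eta_{X\act P}.
\end{equation}
If $\cM$ has enough projective objects, then $\sA_\cM:=\sA_{\Proj\cM}=\int_{M\in\cM}[M,M]$. For $\cM=\cC$, formula \eqref{eqhalf} describes the non-crossing half braiding used in \cite{SW}.

\subparagraph{Rotations and traces.}
Suppose that $\cC$ is pivotal, and let $\tilde b_X:I\to X^\vee\otimes X$ be the resulting coevaluation. The \emph{rotation}
\[
\varrho_{X,Y}:\Gamma(X\otimes Y)\to\Gamma(Y\otimes X),\qquad \xi\mapsto(d_X\otimes Y\otimes X)(X^\vee\otimes\xi\otimes X)\tilde b_X
\]
is natural and satisfies $\varrho_{X,I}=\varrho_{I,X}=\id$ and $\varrho_{X\otimes Y,W}=\varrho_{Y,W\otimes X}\varrho_{X,Y\otimes W}$. In particular, $\varrho_{Y,X}=\varrho_{X,Y}^{-1}$. It extends to $X,Y\in\hC$ by filtered colimits. By rigidity and the Yoneda Lemma, each $Z\in\cZ$ has a unique automorphism $\theta_Z$ in $\hC$ such that
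\begin{equation}\label{eqtheta}
\varrho_{Z,Y}=\Gamma\big(c_{Z,Y}(\theta_Z\otimes Y)\big)\qquad\text{for all }Y .
\end{equation}

\begin{lemma}\label{lemtheta}
The automorphisms $\theta_Z$ form a balancing of $\cZ$, and $\Gamma(\theta_Z)=\id$. For $Z\in Z(\cC)$, the twist $\theta_Z$ is the left partial trace of $c_{Z,Z}$.
\end{lemma}

\begin{proof}
Put $a=\Gamma(c_{Z,X}\otimes Y)$ and $b=\varrho_{X\otimes Y,Z}\Gamma(X\otimes c_{Z,Y})$. Then \eqref{eqtheta} gives $ba=\Gamma(\theta_Z^{-1}\otimes X\otimes Y)$. After conjugation with $\varrho_{X,Z\otimes Y}$, it also gives $ab=\Gamma(X\otimes\theta_Z^{-1}\otimes Y)$. The identity $a(ba)=(ab)a$ now says that $\theta_Z$ is a morphism in $\cZ$. Naturality in $Z$ is clear. Inserting \eqref{eqtheta} into $\varrho_{Z\otimes Z',Y}=\varrho_{Z',Y\otimes Z}\varrho_{Z,Z'\otimes Y}$ yields $\theta_{Z\otimes Z'}=c_{Z',Z}c_{Z,Z'}(\theta_Z\otimes\theta_{Z'})$. Setting $Y=I$ yields $\Gamma(\theta_Z)=\id$. For the last statement, evaluate \eqref{eqtheta} on the coevaluation $I\to Z\otimes Z^\vee$.
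\end{proof}

We always use this balancing. The one in \cite{SW} is the right partial trace, and Lemma~\ref{lemleftright} will reconcile the two.

A \emph{module trace} on $\cP$ is a family of linear forms $t_P:\cP(P,P)\to k$ such that $t(fg)=t(gf)$ and $t_{X\act P}(h)=t_P(\ptr_Xh)$, where $\ptr_X$ is the partial trace over $X$. It is \emph{non-degenerate} if it induces isomorphisms $\cP(P',P)\cong\cP(P,P')^*$.

By \eqref{eqkleisli}, any $\xi\in\Gamma([P',P]\otimes[P,P'])$ is represented by morphisms $u:X\act P'\to P$ and $v:P\to X\act P'$ for some $X\in\cC$. One then has $\mu\xi=uv$ and $\mu\varrho(\xi)=\ptr_X(vu)$. Hence a module trace satisfies
\begin{equation}\label{eqtrace}
t(\mu\xi)=t(\mu\varrho(\xi)).
\end{equation}
If it is non-degenerate, then for all $Y\in\hC$ the map
\begin{equation}\label{eqdual}
\hC(Y,[P',P])\to\Gamma(Y\otimes[P,P'])^*,\qquad f\mapsto t\,\Gamma(\mu(f\otimes\id))
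\end{equation}
is bijective. Indeed, for $Y\in\cC$ it is the isomorphism $\cP(Y\act P',P)\cong\cP(P,Y\act P')^*$, and both sides send filtered colimits to limits.

\subparagraph{Braided operads and $E_2$-algebras.}
We treat the plain and the framed case in parallel. In the plain case, $\Br_r$ is the braid group on $r$ strands and $\PB_r$ the pure braid group. In the framed case, they denote the framed braid group and its pure subgroup, braided categories are balanced, and $E_2$ is the framed little disks operad. A braided operad is defined like a symmetric operad, with $\Br_r$ in place of the symmetric group; see \cite[Section~5.1]{Fre} and \cite{SaW}. Passing to $\PB_r$-orbits is a functor $\Sym$, left adjoint to the inclusion of symmetric operads. The same applies to colored operads.

A differential graded braided operad $\cJ$ is \emph{acyclic} if it comes with a quasi-isomorphism to the operad which is $k$ in each arity. The singular chains on the universal covers of the spaces $E_2(r)$ form an acyclic braided operad $\cW$ with $\Sym\cW=C_*(E_2)$. As $\cW(r)$ is a free resolution of $k$ over $\PB_r$, the map
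\begin{equation}\label{eqrecog}
\Sym(\cW\otimes\cJ)\to C_*(E_2)
\end{equation}
is a quasi-isomorphism for every acyclic $\cJ$. This is Fiedorowicz's recognition principle, see \cite[Section~5.1]{Fre}.

By an \emph{$E_2$-algebra} we mean an algebra over an operad that is equipped with a quasi-isomorphism to $C_*(E_2)$. \emph{Equivalence} is generated by quasi-isomorphisms of algebras and by restriction along maps of operads \emph{over} $C_*(E_2)$. Thus we never allow twisting by an automorphism of $C_*(E_2)$. If an acyclic $\cJ$ acts on a complex $Y^\bullet$ in $\cZ$, then $\Sym\cJ$ acts on $\Gamma Y^\bullet$ by \eqref{eqslide} and Lemma~\ref{lemtheta}. So $\Gamma Y^\bullet$ is an $E_2$-algebra through \eqref{eqrecog}.

We can now recall the construction in \cite[Theorems~3.6 and~7.3]{SW}. Let $\sT\in\cZ$ be a braided commutative algebra, with trivial twist in the framed case, and let $\iota:\sT\to Y^\bullet$ be an injective resolution. Denote the $r$-fold product of $\sT$ by $\gamma_r$, and set
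\[
\cJ_Y(r)=\big\{(\lambda,a)\in k\oplus\cZ\big((Y^\bullet)^{\otimes r},Y^\bullet\big)\ \big|\ a\,\iota^{\otimes r}=\lambda\,\iota\gamma_r\big\}.
\]
These complexes form a braided operad acting on $Y^\bullet$. It is acyclic because $\iota^{\otimes r}$ is a monic quasi-isomorphism and $Y^\bullet$ is a bounded below complex of injective objects. We call $\Gamma Y^\bullet$ the \emph{Schweigert--Woike $E_2$-algebra} of $\sT$. In \cite{SW} one works in $Z(\cC)$ with $\cC$ finite, and $\Gamma$ is written as the functor corepresented by the canonical coalgebra. The operad $\cW\otimes\cJ_Y$ is a resolution of $\cJ_Y$ of the kind chosen there. Any other such resolution is linked to it by tensoring with $\cW$.

\begin{lemma}[cf.\ {\cite[Proposition~3.9]{SW}}]\label{lemindep}
Up to equivalence, the $E_2$-algebra $\Gamma Y^\bullet$ does not depend on the injective resolution.
\end{lemma}

\begin{proof}
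A map of resolutions becomes degree-wise split surjective after adding a contractible complex of injective objects to its source. So it suffices to consider a degree-wise split surjection $p:Y^\bullet\to X^\bullet$ of resolutions. Its kernel $K^\bullet$ is a contractible complex of injective objects.

The triples $(\lambda,a,b)$ with $(\lambda,a)\in\cJ_Y(r)$, $(\lambda,b)\in\cJ_X(r)$ and $pa=bp^{\otimes r}$ form a braided operad $\cJ_p$ over which $p$ is an algebra map. The projection $\cJ_p(r)\to\cJ_X(r)$ is surjective: Lift $bp^{\otimes r}$ degree-wise, and correct the lift on $\sT^{\otimes r}$ using the injectivity of $K^\bullet$. Its kernel is the acyclic complex $\cZ((Y^\bullet)^{\otimes r}/\sT^{\otimes r},K^\bullet)$. Hence $\cJ_p$ is acyclic, and the quasi-isomorphism $\Gamma p$ is the required equivalence.
\end{proof}

\section{The Hochschild operad in the Drinfeld center}\label{secoperad}

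A \emph{multiplicative operad} in a braided category consists of objects $O(n)$ for $n\ge0$ and morphisms
\[
\circ_i:O(n)\otimes O(m)\to O(n+m-1)\quad(1\le i\le n),\qquad \mu_n:I\to O(n).
\]
We state the axioms for generalized elements $f:Z\to O(n)$, $g:Z'\to O(m)$ and $h:Z''\to O(l)$:
\begin{align}
&(f\circ_ig)\circ_{i+j-1}h=f\circ_i(g\circ_jh),\tag{O1}\\
&(f\circ_jh)\circ_ig=\big((f\circ_ig)\circ_{j+m-1}h\big)(Z\otimes c_{Z'',Z'})\quad\text{for }i<j,\tag{O2}\\
&\mu_1\circ_1f=f=f\circ_i\mu_1,\qquad\mu_n\circ_i\mu_m=\mu_{n+m-1}.\tag{O3}
\end{align}
In a balanced category, a \emph{cyclic structure} on $O$ consists of morphisms $\tau:O(n)\to O(n)$ such that
\begin{align}
&\tau^{n+1}=\theta_{O(n)}^{-1},\qquad\tau\mu_n=\mu_n,\tag{C1}\\
&\tau(f\circ_ig)=\tau f\circ_{i+1}g\quad\text{for }i<n,\tag{C2}\\
&\tau g\circ_1\tau f=\tau(f\circ_ng)\,c_{Z',Z}\quad\text{for }n,m\ge1.\tag{C3}
\end{align}
In a symmetric category with $\theta=\id$ these are the usual notions \cite{MS,Men}; our $\tau$ is inverse to the generator used in \cite{Men}. The basic example is the \emph{Hochschild operad}
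\[
\mathsf H(n)=\prod_{P_0,\dots,P_n}\Hom_k\big(\cP(P_1,P_0)\otimes\dots\otimes\cP(P_n,P_{n-1}),\cP(P_n,P_0)\big),
\]
in which $\circ_i$ is insertion and $\mu_n$ is $n$-fold composition. A non-degenerate trace makes it cyclic through
\begin{equation}\label{eqtauH}
t\big((\tau f)(b_0,\dots,b_{n-1})\,b_n\big)=t\big(b_0\,f(b_1,\dots,b_n)\big).
\end{equation}

We now lift this example to $\cZ$. Fix a split module category $\cP$ and a set $\cS$ of objects such that every object is a summand of a finite sum of objects in $\cS$. Here and in $\mathsf H$, we let $\mathbf P=(P_0,\dots,P_n)$ run over $\cS^{n+1}$. The choice of $\cS$ will turn out to be immaterial. Put
\[
B_{\mathbf P}=[P_1,P_0]\otimes\dots\otimes[P_n,P_{n-1}],
\]
which is $I$ for $n=0$. The functor $Y\mapsto\prod_{\mathbf P}\hC(Y\otimes B_{\mathbf P},[P_n,P_0])$ on $\hC$ sends colimits to limits, so it is represented by an object $Y_n$. We define $\sO(n)=RY_n$. Thus
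\begin{equation}\label{eqO}
\cZ(Z,\sO(n))=\prod_{\mathbf P}\hC\big(Z\otimes B_{\mathbf P},[P_n,P_0]\big).
\end{equation}
The right-hand side is exact in $Z$, so $\sO(n)$ is injective in $\cZ$.

To keep formulae short, we write $B$ for any internal hom and $B^n$ for a composable string of $n$ of them. A generalized element of $\sO(n)$ is then written as $f:Z\otimes B^n\to B$, and all formulae are read component-wise. Let $\mu_n:B^n\to B$ be the $n$-fold composition, with $\mu_0$ the unit. For $f:Z\otimes B^n\to B$ and $g:Z'\otimes B^m\to B$, let $f\circ_ig$ be
\[
Z\otimes Z'\otimes B^{n+m-1}\xrightarrow{\ c_{Z',B^{i-1}}\ }Z\otimes B^{i-1}\otimes Z'\otimes B^m\otimes B^{n-i}\xrightarrow{\ g\ }Z\otimes B^n\xrightarrow{\ f\ }B .
\]
This is natural in $Z,Z'\in\cZ$, so it defines morphisms $\circ_i:\sO(n)\otimes\sO(m)\to\sO(n+m-1)$.

\begin{proposition}\label{propoperad}
The objects $\sO(n)$ form a multiplicative operad in $\cZ$. If $\cC$ is pivotal, a non-degenerate module trace on $\cP$ induces a cyclic structure on $\sO$.
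\end{proposition}

\begin{proof}
Axiom (O3) is clear, and (O1) is the multiplicativity of half braidings. On the left-hand side of (O2), one first applies $g$ and then moves $Z''$ across $j-1$ factors $B$, one of which is the output of $g$. The half braiding $c_{Z'',-}$ is natural for all morphisms of $\hC$. So one may instead move $Z''$ across $Z'\otimes B^{j+m-2}$ first. This is the right-hand side of (O2).

Now let $t$ be a non-degenerate module trace. For $F:Z\otimes B^n\to B$, let $T(F)=t\,\Gamma(F)$ be the resulting family of linear forms on the spaces $\Gamma(Z\otimes B_{\mathbf P})$ with $P_0=P_n$. Since $F\circ_ig$ arises from $F$ by precomposition,
\begin{equation}\label{eqT}
T(F)=T(F')\quad\text{implies}\quad T(F\circ_ig)=T(F'\circ_ig).
\end{equation}
By \eqref{eqdual}, the assignment $f\mapsto\langle f\rangle:=T(\mu_2\circ_1f)$ is a natural bijection from $\cZ(Z,\sO(n))$ to the families of linear forms on $\Gamma(Z\otimes B^{n+1})$. We may therefore define $\tau$ by
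\begin{equation}\label{eqtau}
T(\mu_2\circ_1\tau f)=T(\mu_2\circ_2f).
\end{equation}
Clearly $\tau\mu_n=\mu_n$. For $i<n$, axiom (O1) and \eqref{eqT} give
\[
\langle\tau f\circ_{i+1}g\rangle=T\big((\mu_2\circ_2f)\circ_{i+1}g\big)=T\big(\mu_2\circ_2(f\circ_ig)\big)=\langle\tau(f\circ_ig)\rangle,
\]
which is (C2). Using also (O2), we obtain (C3):
\begin{align*}
\langle\tau g\circ_1\tau f\rangle&=T\big((\mu_2\circ_2g)\circ_1\tau f\big)=T\big(((\mu_2\circ_1\tau f)\circ_{n+1}g)\,c_{Z',Z}\big)\\
&=T\big(((\mu_2\circ_2f)\circ_{n+1}g)\,c_{Z',Z}\big)=\langle\tau(f\circ_ng)\,c_{Z',Z}\rangle .
\end{align*}
Finally, \eqref{eqtrace} turns \eqref{eqtau} into $\langle\tau f\rangle=\langle f\rangle\,\varrho_{B,Z\otimes B^n}\,\Gamma(c_{Z,B}\otimes B^n)$. Iterating this and using \eqref{eqtheta}, we find
\[
\langle\tau^{n+1}f\rangle=\langle f\rangle\,\varrho_{B^{n+1},Z}\,\Gamma(c_{Z,B^{n+1}})=\langle f\theta_Z^{-1}\rangle .
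\]
This completes the proof of (C1).
\end{proof}

By \eqref{eqslide} and Lemma~\ref{lemtheta}, $\Gamma\sO$ is an ordinary (cyclic) multiplicative operad in vector spaces. Let $\varepsilon_n:\sO(n)\otimes B^n\to B$ correspond to the identity under \eqref{eqO}. Since $\Gamma[P,P']=\cP(P,P')$, we can define
\begin{equation}\label{eqPhi}
\Phi:\Gamma\sO(n)\to\mathsf H(n),\qquad\Phi(a)(b_1,\dots,b_n)=\varepsilon_n(a\otimes b_1\otimes\dots\otimes b_n).
\end{equation}

\begin{lemma}\label{lemPhi}
The map $\Phi$ is a map of (cyclic) multiplicative operads.
\end{lemma}

\begin{proof}
It clearly preserves $\mu_n$. By \eqref{eqslide}, the half braiding in the definition of $\circ_i$ sends $a'\otimes b_1\otimes\dots\otimes b_{i-1}$ to $b_1\otimes\dots\otimes b_{i-1}\otimes a'$. Hence $\Phi(a\circ_ia')=\Phi(a)\circ_i\Phi(a')$. Evaluating \eqref{eqtau} for $f=\varepsilon_n$ on $a\otimes b_0\otimes\dots\otimes b_n$ gives \eqref{eqtauH}, so $\Phi(\tau a)=\tau\Phi(a)$.
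\end{proof}

\section{The universal cover of the McClure--Smith operad}

In this section we show that an acyclic braided operad acts on the totalization of $\sO$. In the framed case, all multiplicative operads are understood to be cyclic.

Let $\cL$ be the symmetric operad in sets, with colors $n\ge0$, whose algebras are multiplicative operads. In \cite{BB} it is called $\cL_2$, or $\cL_2^{cyc}$ in the framed case. The operations
\[
d^0f=\mu_2\circ_2f,\qquad d^if=f\circ_i\mu_2\ \ (1\le i\le n),\qquad d^{n+1}f=\mu_2\circ_1f,\qquad s^if=f\circ_{i+1}\mu_0
\]
define a functor from the simplex category $\Delta$ to the unary part of $\cL$. Hence $\cL(n_1,\dots,n_r;m)$ is simplicial in each $n_i$ and cosimplicial in $m$. We denote the $r$-fold simplicial set with output color $m$ by $\cL_r^m$. We use the following facts from \cite{MS,Sal,BB}:
\begin{itemize}[topsep=2pt,itemsep=0pt,leftmargin=3em]
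\item[(L1)] The set $\cL(0,\dots,0;0)$ consists of the permutations of the $r$-fold product $\gamma_r$ on $O(0)$, where the product is $xy=(\mu_2\circ_1x)\circ_1y$.
\item[(L2)] The realization $|\cL_r^m|$ is a classifying space for $\PB_r$.
\end{itemize}
More precisely, $|\cL_0^m|$ is a point. For $r\ge1$, the space $|\cL_r^m|$ is in the plain case the product of $\Delta^m$ with the space of normalized spineless cacti with $r$ lobes. In the framed case, each input is additionally rotated by an arbitrary power of $\tau$, which contributes a factor $(S^1)^r$.

Let $\delta^n$ be the normalized chain complex of $\Delta^n$. For a cosimplicial object $O$, the complex $\Tot O=\Hom_\Delta(\delta,O)$ is the normalized cochain complex; for a cosimplicial complex, it is totalized with products. The \emph{condensation}
\[
\cD(r)=\Tot\big(m\mapsto C_*(\cL_r^m)\big),\qquad C_*(\cL_r^m)=k[\cL_r^m]\otimes_{\Delta^{\times r}}\delta^{\otimes r},
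\]
is an operad that acts on $\Tot O$ for every $\cL$-algebra $O$ \cite[Section~1]{BB}. The action is obtained by evaluating $\Tot O$ on the $r$ copies of $\delta$ and then applying the operations of $\cL$. \emph{Deligne's structure} on $\CH(\cP)=\Tot\mathsf H$ is this action of $\cD$. It contains the cup product and the brace operations \cite{BBM}.

Now let $\tL$ be the colored \emph{braided} operad in sets with generators $\circ_i$ and $\mu_n$ and relations (O1)--(O3). In the framed case, add the generators $\tau$ and the relations (C1)--(C3). Its algebras are the multiplicative operads of Section~\ref{secoperad}. Since $\Sym$ is a left adjoint, $\Sym\tL=\cL$.

In the plain case $\PB_1$ is trivial, so $\tL$ and $\cL$ have the same unary part. Thus the cosimplicial identities hold in $\tL$, and consequently also in its framed version. We can therefore define $\tL_r^m$ and the condensation $\tD$ by the same formulae. Then $\tD$ is a braided operad. It acts on $\Tot O$ for every multiplicative operad $O$ in $\cZ$, because in the construction of the action only complexes of vector spaces are moved past objects of $\cZ$. The maps from $\tL$ to $\cL$ and to the terminal operad induce maps $\tD\to\cD$ and $\tD\to k$.

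\begin{lemma}\label{lemfree}
The group $\PB_r$ acts freely on every set $\tL(n_1,\dots,n_r;m)$.
\end{lemma}

\begin{proof}
The simplicial and cosimplicial operators provide a $\PB_r$-equivariant map to $\tL(0,\dots,0;0)$. By (L1), the latter set is the $\Br_r$-orbit of $\gamma_r$. So it suffices to find one multiplicative operad in which no non-trivial element of $\PB_r$ fixes $\gamma_r$.

Let $F$ be the free group on $x_1,\dots,x_r$, and let $\cP=\cC$ be the category of finite-dimensional $F$-graded vector spaces, with its usual pivotal structure and trace. We take the operad $\sO$ from Proposition~\ref{propoperad}. Let $Z_i\in\cZ$ have a basis $(e_h)_{h\in F}$, where $e_h$ has degree $h^{-1}x_ih$, and the half braiding $e_h\otimes y\mapsto y\otimes e_{hg}$ for $y$ of degree $g$. Its twist is $e_h\mapsto e_{x_ih}$. Thus $\PB_r$ permutes the product basis of $Z_1\otimes\dots\otimes Z_r$.

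The vector $e=e_1\otimes\dots\otimes e_1$ has trivial stabilizer. Indeed, on degrees the action is Artin's action on $(x_1,\dots,x_r)$, which detects the underlying braid \cite[Chapter~1]{KT}. The framings are then detected by the twists.

Let $P\in\cC$ have a basis $p_0,\dots,p_r$, where $p_i$ has degree $x_{i+1}\cdots x_r$. Define $f_i:Z_i\to[P,P]=P\otimes P^\vee$ by sending $e_1$ to the matrix unit $p_{i-1}\otimes p_i^*$ and all other basis vectors to zero. Extended by zero to the other components, $f_i$ is a generalized element of $\sO(0)$. The product $\gamma_r(f_1\otimes\dots\otimes f_r)$ is given by matrix multiplication, and $e$ is the only basis vector on which it does not vanish. Hence an element of $\PB_r$ that fixes $\gamma_r$ fixes $e$, and is trivial.
\end{proof}

\begin{proposition}\label{propcover}
The braided operad $\tD$ is acyclic, and both maps in
\begin{equation}\label{eqzigzag}
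C_*(E_2)\longleftarrow\Sym(\cW\otimes\tD)\longrightarrow\cD
\end{equation}
are quasi-isomorphisms of operads.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemfree}, $|\tL_r^m|\to|\cL_r^m|$ is a principal $\PB_r$-covering of a connected space. We claim that its total space is connected. The group $\Br_r$ acts transitively on the components. So it suffices to join the vertex $\gamma_r$ to its translates under the generators of $\Br_r$. Using a map $[0]\to[m]$, we may assume $m=0$.

The operation $(f,y)\mapsto f\circ_1y$ in $\tL(1,0;0)$ is an edge. Its endpoints are found by substituting $f=\mu_2\circ_1x$ and $f=\mu_2\circ_2x$. By (O2), they are $\gamma_2$ and $\gamma_2c$. In the framed case, $f\mapsto\tau f\circ_1\mu_0$ is an edge in $\tL(1;0)$. By (C1) and (C2), we have $\tau(\mu_2\circ_1x)=\mu_2\circ_2x$ and $\tau(\mu_2\circ_2x)=\mu_2\circ_1\theta^{-1}x$. So its endpoints are $\id$ and $\theta^{-1}$. The product $\gamma_2$ is associative by (O1)--(O3). Inserting the two edges into the inputs of $\gamma_{r-1}$ and $\gamma_r$, respectively, therefore proves the claim.

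By (L2), the covering is now classified by a surjection $\PB_r\cong\pi_1|\cL_r^m|\to\PB_r$. The group $\PB_r$ is finitely generated and residually finite \cite[Chapter~1]{KT}, hence Hopfian. So the surjection is bijective and the covering is universal. By (L2) again, $|\tL_r^m|$ is contractible. The functor $\Tot$ preserves level-wise quasi-isomorphisms, since it is the limit of the tower of surjections between its finite truncations. Hence $\tD(r)\to k$ is a quasi-isomorphism.

The left map in \eqref{eqzigzag} is thus an instance of \eqref{eqrecog}. For the right map, recall that $\PB_r$ has a finite classifying space. So $\cW(r)$ is homotopy equivalent to a bounded complex $K$ of finitely generated free $k[\PB_r]$-modules. Tensoring with $K$ commutes with $\Tot$. By Lemma~\ref{lemfree}, $K\otimes_{\PB_r}C_*(\tL_r^m)\to C_*(\cL_r^m)$ is a quasi-isomorphism for every $m$. Applying $\Tot$ finishes the proof.
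\end{proof}

The zigzag \eqref{eqzigzag} is the recognition principle applied to $\cD$, and it is the way in which we regard $\cD$-algebras as $E_2$-algebras. It does not depend on $\cC$ or $\cP$.

\section{Resolving the diagonal bimodule}

We define the \emph{derived full center} of $\cP$ as the $\tD$-algebra $\sA_\cP^\bullet=\Tot\sO$. In order to compute it, we use $\cP$-bimodules. These are bilinear functors $N(P,P')$ to vector spaces, contravariant in $P$ and covariant in $P'$. For $V\in\cC$, let $N_V$ be the bimodule
\[
N_V(P,P')=\cP(V\act P,P')=\hC(V,[P,P']).
\]
It is exact in $V$, and $N_I$ is the diagonal bimodule $\cP$. Consider also the bimodules
\[
G_n(P,P')=\bigoplus_{\mathbf P}\Gamma\big([P_0,P']\otimes B_{\mathbf P}\otimes[P,P_n]\big).
\]
Composition and insertion of units make $G_\bullet$ a simplicial bimodule augmented over $\cP$. The lax monoidal structure of $\Gamma$ gives a map $\kappa:\mathrm{Bar}_\bullet\to G_\bullet$ from the ordinary bar resolution, for which $\Hom(\mathrm{Bar}_n,\cP)=\mathsf H(n)$.

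\begin{proposition}\label{propG}
The complex $G_\bullet$ is a projective resolution of the diagonal bimodule. In particular, $\kappa$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
For $P\in\cS$, inserting the unit of $[P,P]$ on the right contracts $G_\bullet(P,P')$ onto $\cP(P,P')$. By additivity, the augmented complex is exact for all $P$. It remains to show that for $Q,Q'\in\cP$ and $W\in\hC$ the bimodule
\[
G_W(P,P')=\Gamma\big([Q',P']\otimes W\otimes[P,Q]\big)
\]
is projective.

For $Y\in\cC$ we have $\Gamma(Y\otimes[P,Q])=\cP(Y^\vee\act P,Q)$, which is exact in $Y$. Hence
\begin{equation}\label{eqflat}
Y\mapsto\Gamma(Y\otimes[P,Q])\quad\text{is exact and cocontinuous on }\hC .
\end{equation}
A module with an exhaustive ascending filtration, indexed by the natural numbers, whose layers are projective is the direct sum of its layers. Applying \eqref{eqflat} to the socle filtration of $W$, we may therefore assume $W\in\cC$.

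Next we filter $[Q',P']$ naturally in $P'$. As a linear category, $\hC$ is the category of right comodules over a coalgebra $C$ \cite[Theorem~1.9.15]{EGNO}. The socle filtration of the \emph{bi}comodule $C$ is exhaustive. As $k$ is algebraically closed, its layers are sums of bicomodules $S'^*\otimes_kS$ with $S$ and $S'$ simple. For an injective comodule $J$, the cotensor product $J\,\square_C-$ is exact and cocontinuous. So $J=J\,\square_CC$ has an exhaustive filtration, natural in $J$, whose layers are sums of the functors
\[
J\mapsto J\,\square_C(S'^*\otimes_kS)=\hC(S',J)\otimes_kS .
\]
Apply this to the injective object $J=[Q',P']$. By \eqref{eqflat}, we obtain an exhaustive filtration of $G_W$ whose layers are sums of the bimodules
\[
(P,P')\mapsto\cP(S'\act Q',P')\otimes_k\cP\big(P,(S\otimes W)\act Q\big).
\]
These are representable, so $G_W$ is projective.
\end{proof}

\begin{proposition}\label{prophom}
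For $V\in\cC$, there is a natural isomorphism of cosimplicial vector spaces
\[
\hC(V,\sO(\bullet))\cong\Hom(G_\bullet,N_V).
\]
For $V=I$, its composite with the restriction along $\kappa$ is $\Phi$.
\end{proposition}

\begin{proof}
By \eqref{eqR} and rigidity, morphisms $v:V\to\sO(n)$ correspond to families of natural transformations
\[
\phi_X=(X\otimes\varepsilon_n)(c_{\sO(n),X}\otimes B^n)(v\otimes X\otimes B^n)\ :\ V\otimes X\otimes B_{\mathbf P}\to X\otimes[P_n,P_0].
\]
These extend from $X\in\cC$ to $X\in\hC$ by filtered colimits. Define $\hat\phi:G_n\to N_V$ by
\begin{equation}\label{eqhat}
\hat\phi(\xi)=\mu\,\big(\phi_{[P_0,P']}\otimes[P,P_n]\big)(V\otimes\xi)\ :\ V\to[P,P'] .
\end{equation}
To see that $\phi\mapsto\hat\phi$ is bijective, fix $\mathbf P$ and replace $B_{\mathbf P}$ by a variable object $W$. Both sides send filtered colimits in $W$ to limits, so we may assume $W\in\cC$. Write $[P_0,P']$ as the colimit of the objects of $\cC$ mapping to it. With $Q'=P_0$ and $Q=P_n$, this gives
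\[
G_W(P,P')=\int^{X\in\cC}\cP(X\act P_0,P')\otimes_k\cP\big(P,(X\otimes W)\act P_n\big).
\]
By the Yoneda Lemma and \eqref{eqkleisli},
\begin{align*}
\Hom(G_W,N_V)&=\int_{X\in\cC}\cP\big((V\otimes X\otimes W)\act P_n,X\act P_0\big)\\
&=\Nat_{X}\big(V\otimes X\otimes W,X\otimes[P_n,P_0]\big).
\end{align*}
Here $\phi$ corresponds to the bimodule map $u\otimes w\mapsto u\,\phi_X\,(V\act w)$. By the description of composition after \eqref{eqkleisli}, this is \eqref{eqhat}.

It remains to compare the cosimplicial structures. The multiplicativity of the half braiding gives $(d^0\phi)_X=(X\otimes\mu)\phi_{X\otimes B}$. By the associativity of $\mu$ and the naturality of $\phi$ with respect to $\mu:B\otimes B\to B$, this corresponds to composing the first two factors of $\xi$. Similarly, $(d^{n+1}\phi)_X=(X\otimes\mu)(\phi_X\otimes B)$ corresponds to composing the last two factors. The other cofaces and the codegeneracies are given on both sides by precomposition in $B_{\mathbf P}$.

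Finally, let $V=I$ and $\xi=b_0\otimes\dots\otimes b_{n+1}$ with $b_i\in\Gamma B$. Naturality of $\phi$ with respect to $b_0:I\to B$ shows that $\hat\phi(\xi)$ is the composite $b_0\,\Phi(v)(b_1,\dots,b_n)\,b_{n+1}$ in $\cP$.
\end{proof}

The two propositions show that $V\mapsto\hC(V,\sO(n))$ is exact. So $\sO(n)$ is injective in $\hC$. They also give
\begin{equation}\label{eqext}
H^*\,\hC(V,\sA_\cP^\bullet)\cong\Ext^*(\cP,N_V).
\end{equation}
Moreover, the restrictions from all objects to $\cS$, for $\sO$ and for $\mathsf H$, are maps of (cyclic) multiplicative operads induced by maps between projective resolutions. They are therefore quasi-isomorphisms of $\tD$-algebras after totalization, and the choice of $\cS$ does not matter.

\begin{lemma}\label{lemH0}
We have $H^0(\sA_\cP^\bullet)=\sA_\cP$ as algebras in $\cZ$. This algebra is braided commutative, and has trivial twist in the framed case. The inclusion $\sA_\cP\to\sA_\cP^\bullet$ is a map of $\tD$-algebras, where $\tD$ acts on $\sA_\cP$ through $\tD\to k$.
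\end{lemma}

\begin{proof}
Let $z:H^0\to\sO(0)$ be the equalizer of $d^0$ and $d^1$. By \eqref{eqext}, $H^0$ represents $V\mapsto\Hom(\cP,N_V)=\Nat(V\act-,\id_\cP)$. By the proof of Proposition~\ref{prophom}, a transformation $\eta$ corresponds to the family $\phi$ with $\phi_X=\eta_{X\act P_0}$. For $X=I$, this says that $z$ has the components $\pi_P$. For general $X$, it is \eqref{eqhalf}. The product of $\sO(0)$ is component-wise composition. This identifies $H^0$ with $\sA_\cP$.

The equation $\mu_2\circ_1z=\mu_2\circ_2z$ reads
\begin{equation}\label{eqcentral}
\mu(z\otimes B)=\mu(B\otimes z)\,c_{\sA_\cP,B}.
\end{equation}
It implies braided commutativity. Put $z_n=\mu_{n+1}\circ_1z:\sA_\cP\to\sO(n)$. By \eqref{eqcentral}, $z_n\circ_iz_m=z_{n+m-1}\gamma_2$, and $z_n$ sends the unit to $\mu_n$. Also $\mu_2\circ_1z_n=\mu_2\circ_2z_n$, so that $\tau z_n=z_n$ in the framed case by \eqref{eqtau}. For $n=0$, this and (C1) give $\theta_{\sA_\cP}=\id$.

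Thus the $z_n$ form a map of $\tL$-algebras out of the constant algebra $\sA_\cP$, on which every $r$-ary operation acts as $\gamma_r$. Now apply $\Tot$.
\end{proof}

Recall that a locally finite abelian module category $\cM$ over a tensor category with enough projective objects is \emph{exact} if $V\act M$ is projective whenever $V$ is. Such a category has enough projective and enough injective objects, and the two classes coincide \cite[Section~7.6]{EGNO}.

\begin{proposition}\label{propacyclic}
If $\cC$ has enough projective objects, $\cM$ is exact and $\cP=\Proj\cM$, then $\sA_\cP^\bullet$ is an injective resolution of $\sA_\cM$ in $\cZ$.
\end{proposition}

\begin{proof}
The terms of $\sA_\cP^\bullet$ are summands of the $\sO(n)$, hence injective. The projective objects of $\cC$ are projective in $\hC$ and generate it. By \eqref{eqext}, we must therefore show that $\Ext^{>0}(\cP,N_V)=0$ for projective $V$.

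First, the covariant module $\cP(Q,-)$ is injective for every $Q\in\cP$. To see this, we may assume that $Q$ is the projective cover of a simple object $S$. The exact functor $\cM(Q,-)^*$ is an injective ind-object with socle $S$. So it is represented by the injective hull $Q'\in\cP$ of $S$. Hence $\cP(Q,-)\cong\cP(-,Q')^*$ is the dual of a projective module.

Now filter the diagonal bimodule by the sub-bimodules $\cM(P,\mathrm{soc}_iP')$. This filtration is exhaustive. Its layers are sums of bimodules $\cM(-,S)\otimes_kF$, where $S$ is simple and $F$ is a covariant module. Choose projective resolutions $Q_\bullet\to S$ and $F_\bullet\to F$. The Ext groups from this bimodule to $N_V$ are computed by
\[
\Hom\big(\cP(-,Q_\bullet)\otimes_kF_\bullet,N_V\big)=\Hom\big(F_\bullet,\cP(V\act Q_\bullet,-)\big).
\]
Since $V\act S$ is projective, $V\act Q_\bullet\to V\act S$ is a homotopy equivalence. The Ext groups are thus $\Ext^*(F,\cP(V\act S,-))$, and they vanish in positive degrees by the first step.

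By induction, the same holds for each stage of the filtration, and the restriction maps between the groups $\Hom(-,N_V)$ of the stages are surjective. The Milnor sequence gives the vanishing for the union.
\end{proof}

\section{Comparison Theorem}

\begin{theorem}[Comparison Theorem]\label{thmmain}
Let $\cP$ be a split module category over a tensor category $\cC$. There is a cochain complex $\sA_\cP^\bullet$ in $Z(\hC)$, degree-wise injective both in $Z(\hC)$ and in $\hC$, with an action of an acyclic braided operad, such that the following holds:
\begin{pnum}
\item The algebra $H^0(\sA_\cP^\bullet)$ is the canonical end $\sA_\cP=\int_{P\in\cP}[P,P]$.
\item There is a quasi-isomorphism $\Phi:\hC(I,\sA_\cP^\bullet)\to\CH(\cP)$ of $E_2$-algebras, where the target carries Deligne's structure.
\item If $\cC$ is pivotal and $\cP$ has a non-degenerate module trace, the action extends to an acyclic framed braided operad, and $\Phi$ is a quasi-isomorphism of framed $E_2$-algebras.
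\end{pnum}
\end{theorem}

\begin{proof}
The terms of $\sA_\cP^\bullet=\Tot\sO$ are summands of the objects $\sO(n)$, which we have seen to be injective in $\cZ$ and in $\hC$. By Propositions~\ref{propoperad} and~\ref{propcover}, the acyclic braided operad $\tD$ acts on it. Statement (i) is Lemma~\ref{lemH0}.

By construction, the induced action on $\Gamma\Tot\sO=\Tot\Gamma\sO$ is the restriction along $\tD\to\cD$ of the $\cD$-action attached to the multiplicative operad $\Gamma\sO$. By Lemma~\ref{lemPhi}, the map \eqref{eqPhi} totalizes to a map of $\cD$-algebras. By Propositions~\ref{propG} and~\ref{prophom}, it is a quasi-isomorphism. Restricting along \eqref{eqzigzag} proves (ii). All these results were proved in the framed case as well, which gives (iii).
\end{proof}

\begin{theorem}\label{thmexact}
Let $\cM$ be an exact module category over a tensor category $\cC$ with enough projective objects, for instance a finite tensor category acting on itself. The Schweigert--Woike $E_2$-algebra of $\sA_\cM$ is equivalent to $\CH(\Proj\cM)$ with Deligne's $E_2$-structure. If $\cC$ is pivotal and $\Proj\cM$ has a non-degenerate module trace, then $\sA_\cM$ has trivial twist, and the equivalence is one of framed $E_2$-algebras.
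\end{theorem}

\begin{proof}
Put $\cP=\Proj\cM$. By Proposition~\ref{propacyclic} and Lemma~\ref{lemindep}, we may compute the Schweigert--Woike algebra with the resolution $Y^\bullet=\sA_\cP^\bullet$. If $\cC$ and $\cM$ are finite, we let $\cS$ consist of one projective generator. Then $B\in\cC$, and $Y^\bullet$ is an injective resolution in $Z(\cC)$ itself, as in \cite{SW}.

By Lemma~\ref{lemH0}, the twist of $\sA_\cM$ is trivial in the framed case. By the same lemma, the augmentation of $\tD$ and its action on $Y^\bullet$ satisfy the equation that defines $\cJ_Y$. They therefore form a map $\tD\to\cJ_Y$ of acyclic braided operads. It induces a map
\[
\Sym(\cW\otimes\tD)\to\Sym(\cW\otimes\cJ_Y)
\]
over $C_*(E_2)$. The restriction of the Schweigert--Woike algebra along this map is the source of $\Phi$ in Theorem~\ref{thmmain}.
\end{proof}

\begin{remark}
For a finite tensor category $\cC=\cM$, the underlying equivalence of complexes is the one used in \cite{SW}. Indeed, $V\mapsto\Hom(\mathrm{Bar}_\bullet,N_V)$ is represented by the homotopy end of \cite[Lemma~4.1]{SW}. Restriction along $\kappa$ is natural in $V$, so it comes from a map of injective resolutions of the canonical end in $\cC$. Thus that very equivalence lifts to one of $E_2$-algebras. In particular, the map from $\cC(I,I^\bullet)$ to the Hochschild cochains in \cite[Corollary~6.1]{SW} is an $E_2$-map for the McClure--Smith structure.
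\end{remark}

\begin{remark}\label{remderived}
Without exactness, the derived full center cannot be avoided. Let $\cC$ be the category of finite-dimensional vector spaces and $\cM$ the category of finite-dimensional modules over $k[x]/(x^2)$. The homotopy invariants of $\sA_\cM=k[x]/(x^2)$ are concentrated in degree zero, while the Hochschild cohomology is non-zero in every degree.
\end{remark}

\section{The framed structure and the modified trace}

In this section $\cC$ is a pivotal finite tensor category. We use the following results of Fuchs, Schaumann and Schweigert \cite[Section~4]{FSS} and of Shibata and Shimizu \cite{SS}. For a finite exact module category $\cM$, the pivotal structure makes the Nakayama functor $\nu$ a module autoequivalence. There are non-degenerate forms $\tilde t_P:\cM(P,\nu P)\to k$ for $P\in\Proj\cM$ that satisfy $\tilde t(gf)=\tilde t(\nu(f)g)$ and are compatible with partial traces. Non-degenerate module traces on $\Proj\cM$ correspond to isomorphisms $\id\cong\nu$ of module functors. For the regular left or right module category, non-degenerate module traces are called left or right \emph{modified traces}. They exist if and only if $\cC$ is unimodular, and are then unique up to a scalar.

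\begin{proposition}\label{propconverse}
For a finite exact module category $\cM$, the algebra $\sA_\cM$ has trivial twist if and only if $\Proj\cM$ has a non-degenerate module trace.
\end{proposition}

\begin{proof}
One direction is contained in Lemma~\ref{lemH0}. For the other, suppose $\theta_{\sA_\cM}=\id$. We may assume that $\cM$ is indecomposable. Being a module functor, $\nu$ induces maps $\nu:[P,P']\to[\nu P,\nu P']$. The argument for \eqref{eqtrace} gives $\tilde t(\mu\zeta)=\tilde t(\mu(\nu\otimes\id)\varrho(\zeta))$ for $\zeta\in\Gamma([P',\nu P]\otimes[P,P'])$. For $\xi\in\Gamma(\sA_\cM\otimes[P,\nu P])$, we combine this with \eqref{eqcentral} and \eqref{eqtheta} to find
\[
\tilde t\big(\mu(\pi_{\nu P}\otimes\id)\xi\big)=\tilde t\big(\mu(\id\otimes\pi_P)\varrho(\xi)\big)=\tilde t\big(\mu(\nu\pi_P\otimes\id)\xi\big).
\]
By non-degeneracy, as in \eqref{eqdual}, $\pi_{\nu P}=\nu\pi_P$.

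Let $\alpha:\cC\to\Rex(\cM)$, $V\mapsto V\act-$, be the action functor to right exact endofunctors. The identity just proved says that the module constraint $\nu\,\alpha(V)\cong\alpha(V)\,\nu$ is natural with respect to \emph{all} transformations $\alpha(V)\to\id$. By rigidity, it is natural with respect to all transformations $\alpha(V)\to\alpha(V')$.

The right adjoint of $\alpha$ is exact and faithful \cite[Theorem~3.4]{Shi}. So the $\alpha(V)$ with $V$ projective are projective and generate $\Rex(\cM)$. Composition in $\Rex(\cM)$ is right exact in both variables. The module constraint therefore extends uniquely to a half braiding of $\nu$ in $\Rex(\cM)$.

The latter is the category of finite-dimensional bimodules over an algebra. Its center is the category of finite-dimensional vector spaces \cite{Sch}. As $\nu$ is invertible, it is isomorphic to $\id$ in this center, and hence as a module functor.
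\end{proof}

It remains to take into account that \cite[Section~7]{SW} balances $Z(\cC)$ by the right partial trace $\theta^{\mathrm r}_Z$ of $c_{Z,Z}$.

\begin{lemma}\label{lemleftright}
Let $\cC$ be unimodular, with right modified trace $t$. There is a second pivotal structure on $\cC$ for which $t$ is a left modified trace. The balancing that it defines through \eqref{eqtheta} restricts to $\theta^{\mathrm r}$ on $Z(\cC)$.
\end{lemma}

\begin{proof}
The Nakayama functor of $\cC$ is a bimodule functor, twisted on both sides by double duals \cite[Section~4]{FSS}. The trace $t$ corresponds to an isomorphism $\id\cong\nu$ of right module functors. Transport the twisted left module structure along it. This gives coherent isomorphisms $X\otimes M\cong{}^{\vee\vee}\!X\otimes M$ that are right module transformations in $M$. They are thus of the form $q_X\otimes M$ for a pivotal structure $q$. By construction, $\id\cong\nu$ is an isomorphism of left module functors with respect to $q$. So $t$ is a left modified trace for $q$.

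Let $\theta$ be the balancing attached to $q$. Let $Z\in Z(\cC)$ be projective in $\cC$, and let $g\in\cC(Z,Z)$. The two partial trace properties, cyclicity and the naturality of $c_{Z,-}$ give
\[
t(\theta^{\mathrm r}_Zg)=t\big(c_{Z,Z}(g\otimes Z)\big)=t\big((g\otimes Z)c_{Z,Z}\big)=t\big(c_{Z,Z}(Z\otimes g)\big)=t(\theta_Zg),
\]
where the last step uses Lemma~\ref{lemtheta}. Hence $\theta^{\mathrm r}_Z=\theta_Z$. Every object of $Z(\cC)$ is a quotient of such a $Z$, because the forgetful functor preserves projective objects.
\end{proof}

\begin{corollary}\label{cormod}
For a unimodular pivotal finite tensor category $\cC$, the framed $E_2$-algebra $\cC(I,\sA^\bullet)$ of \cite[Corollary~7.4]{SW} is equivalent to $\CH(\Proj\cC)$ with Deligne's framed $E_2$-structure for the right modified trace.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thmexact} to $\cM=\cC$, with the pivotal structure from Lemma~\ref{lemleftright}.
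\end{proof}

More generally, suppose that \cite[Theorem~7.3]{SW} applies to $\sA_\cM$ for a finite exact module category $\cM$. Then Lemma~\ref{lemleftright} and Proposition~\ref{propconverse} produce a non-degenerate trace on $\Proj\cM$. By Theorem~\ref{thmexact}, the resulting framed $E_2$-algebra is Deligne's for this trace.

\end{document}
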